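# A short proof of Fresse's theorem on Poisson complete intersections with isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse showed that a Poisson bracket on a complete intersection with isolated singularities lifts, locally, to a homotopy Poisson structure of reduced form on the Koszul complex. His argument uses the acyclicity of the generalized Koszul complexes of the Jacobian matrix and a bicomplex built from them. We give a complete proof that needs only the basic properties of regular sequences. The multivectors of reduced form are closed under the Schouten bracket, and the defining equations form a regular sequence on them. The standard lifting recursion can therefore be run among these multivectors. The proof also gives the theorem globally.

## 1. Statement and background

### Notation

Let $R=\mathbf C[x_1,\dots,x_n]$ and $\mathcal O=R/(h_1,\dots,h_m)$. We assume that $X=\operatorname{Spec}\mathcal O$ is a complete intersection with isolated singularities. Thus $h_1,\dots,h_m$ is a regular sequence at each point of $X$, and the matrix $(\partial h_j/\partial x_i)$ has rank $m$ at all but finitely many points of $X$. Let
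$$K=R[\theta_1,\dots,\theta_m],\qquad |\theta_j|=1,\qquad \delta\theta_j=h_j,$$
be the Koszul resolution, with augmentation $\epsilon:K\to\mathcal O$.

We use the definitions of [F]. The $K$-module $\Omega^s(K)$ is free on the monomials of length $s$ in the differentials of the generators, with $|df|=|f|+1$ and $\delta(df)=-d(\delta f)$. The *multivectors of order $s$* form the dg $K$-module
$$T^s=\operatorname{Hom}_K(\Omega^s(K),K).$$
A multivector $P$ has *degree $e$* if it lowers degrees by $e$, and then $\delta P=\delta\circ P-(-1)^eP\circ\delta$. The Schouten bracket $T^p\otimes T^q\to T^{p+q-1}$ has degree $-1$. It makes $\bigoplus_s T^s$ a dg Lie algebra after a shift of degree by one.

A *homotopy Poisson structure* is a sequence of multivectors $\pi_s\in T^s$, $s\ge2$, of degree $2$, such that
$$\delta\pi_s=-c_s,\qquad\text{where}\quad c_s=\tfrac12\sum_{\substack{p+q=s+1\\ p,q\ge2}}[\pi_p,\pi_q].\tag{MC$_s$}$$
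It *lifts* a Poisson bracket on $\mathcal O$ if $\epsilon\,\pi_2(df,dg)=\{\epsilon f,\epsilon g\}$ for all $f,g\in K$.

### The theorem

**Theorem.** *Every Poisson bracket on $\mathcal O$ lifts to a homotopy Poisson structure $(\pi_s)$ on $K$. If $m<n$, the lift can be chosen so that every $\pi_s$ has reduced form: it vanishes whenever one of its arguments is some $d\theta_j$, and*
$$\pi_s(df_1,\dots,df_s)=\varpi_s(df_1,\dots,df_s,dh_1,\dots,dh_m)\qquad(f_1,\dots,f_s\in R)$$
*for an $R$-linear map $\varpi_s:\Omega^{s+m}(R)\to K_{s-2}$. In particular, this lift has $\pi_s=0$ for $s>\min(n-m,\,m+2)$.*

Multiderivations extend uniquely to localizations. Localizing at a point of $\operatorname{Spec}\mathcal O$ therefore gives Fresse's main theorem [F, Théorème 3.1]. That theorem asserts the existence of a germ of a lift which has reduced form for $2\le s\le n-m$. (The clause "$0$ otherwise" in [F] prescribes values on the generators $x_i,\theta_j$. Values on products are forced by the Leibniz rule.)

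### Previous work

The only proof of the full statement that I know is the one outlined in [F]. It takes the family of generalized Koszul complexes of the Jacobian matrix and invokes their acyclicity [N, Appendix C]. It then tensors them with $K$ and obtains the $\varpi_s$ from cycles in the resulting bicomplex.

There are three related results.

- The existence of a lift on an arbitrary resolution, without reduced form, is [F, Théorème 2.4]. Herbig, Herden and Seaton [HHS, Theorem 1.1 of the introduction] give a detailed proof for quotients of polynomial Poisson algebras.
- For hypersurfaces, McMillan Fraenkel [M] obtains the reduced form of $\pi_2$ from the Koszul complex of the partial derivatives. He also uses a case of identity (4) below.
- Lemma 1 below is a known division property. In dual form it is due to Adolphson and Sperber [AS, Proposition 2.2(b)], who deduce it from the de Rham–Saito lemma [S]. Jakubczyk [J, Theorem 2.1] treats non-Noetherian rings.

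### What is new

The contribution is the proof. Its key step is Proposition 2, where one short exact sequence shows that the ordinary Koszul complex is acyclic on the multivectors of reduced form. This replaces the bicomplex.

The only input to that step, beyond textbook facts, is Lemma 1. We prove it directly by a single induction, using Saito's device of reducing modulo a non-zero-divisor in the ideal of minors. Neither generalized Koszul complexes nor the de Rham–Saito lemma are needed.

The conclusion is also stronger than the one stated in [F]. It is global, and for $m<n$ it controls all the $\pi_s$.

We use the following three facts [BH, 1.1.6, 1.6.14, 2.1.2, 2.1.3].

- **(a)** A regular sequence in the maximal ideal of a Noetherian local ring stays regular when permuted.
- **(b)** The Koszul complex of a sequence that is regular on a module $M$ resolves the quotient of $M$ by that sequence.
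- **(c)** A local complete intersection is Cohen–Macaulay. So, if it has dimension $r$, each ideal primary to its maximal ideal contains a regular sequence of length $r$.

Here a sequence is called *regular* if each term acts injectively modulo the preceding ones. Zero quotients are allowed, so $1,\dots,1$ is regular.

## 2. Division

Let $A$ be a commutative ring and let $\alpha_1,\dots,\alpha_m$ be linear forms on $A^n$. Write $\Lambda^s=\Lambda^sA^n$, and let $\iota_j:\Lambda^s\to\Lambda^{s-1}$ be contraction with $\alpha_j$. The $\iota_j$ are anticommuting odd derivations of square zero. Put $\iota=\iota_1\cdots\iota_m$ and
$$Z^s(A)=\{P\in\Lambda^s:\ \iota_jP=0\text{ for all }j\},\qquad B^s(A)=\iota(\Lambda^{s+m})\subseteq Z^s(A).$$

The ideal $J=\iota(\Lambda^m)\subseteq A$ is generated by the $m\times m$ minors of the matrix of the $\alpha_j$. For $V\in\Lambda^m$ and $P\in Z^s(A)$, the Leibniz rule gives $\iota(V\wedge P)=\iota(V)P$. Hence
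$$J\cdot Z^s(A)\subseteq B^s(A).\tag{1}$$

**Lemma 1.** *If $J$ contains a regular sequence of length $r\ge1$, and $s+m+r\ge n+2$, then $Z^s(A)=B^s(A)$.*

*Proof.* We use induction on $m+r$, for all $A$ and $s$ at once. The case $m=0$ is trivial, so let $m\ge1$. Let $a$ be the first term of the regular sequence, and let $P\in Z^s(A)$. By (1),
$$aP=\iota W\qquad\text{for some }W\in\Lambda^{s+m}.$$
If $r=1$, then $s+m>n$. So $W=0$, and therefore $P=0$.

Let $r\ge2$, and put $Q=\iota_2\cdots\iota_mW\in\Lambda^{s+1}$. Then $\iota_1Q=aP$ and $\iota_jQ=0$ for $j\ge2$. Thus $Q$ reduces to an element of $Z^{s+1}(A/aA)$. The case $(s+1,m,r-1)$ over $A/aA$ gives
$$Q=\iota W'+aP'\qquad\text{with }W'\in\Lambda^{s+m+1},\ P'\in\Lambda^{s+1}.$$
Applying each $\iota_j$ and cancelling $a$, we find
$$\iota_1P'=P,\qquad \iota_jP'=0\quad(j\ge2).$$
The ideal of minors of $\alpha_2,\dots,\alpha_m$ contains $J$, because $\iota=\pm\iota_2\cdots\iota_m\iota_1$. So the case $(s+1,m-1,r)$ applies to these forms and gives $P'=\iota_2\cdots\iota_mW''$. Hence $P=\iota W''$. ∎

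## 3. The Koszul complex on reduced multivectors

For an $R$-algebra $A$, we now take $A^n=A\otimes_R\operatorname{Der}R$ and $\alpha_j=dh_j$. Write $B^s=B^s(R)$, and let $J\subseteq R$ be the ideal of maximal minors of the Jacobian matrix.

**Proposition 2.** *Let $m<n$ and $s\ge2$. Then the sequence*
$$\cdots\xrightarrow{\ \delta\otimes1\ }K_2\otimes_RB^s\xrightarrow{\ \delta\otimes1\ }K_1\otimes_RB^s\xrightarrow{\ \delta\otimes1\ }B^s\xrightarrow{\ \epsilon\ }Z^s(\mathcal O)\longrightarrow0$$
*is exact.*

*Proof.* Kernels and images commute with localization, so we may check this at each maximal ideal $\mathfrak p$ of $R$. If some $h_j\notin\mathfrak p$, then $\mathcal O_{\mathfrak p}=0$, and multiplication by $\theta_j/h_j$ is a contracting homotopy. Otherwise, put
$$A_k=R_{\mathfrak p}/(h_1,\dots,h_k)\quad(0\le k\le m),\qquad r=n-m.$$

Since the singularities are isolated, $JA_m$ is either the unit ideal or primary to the maximal ideal. In the first case $JR_{\mathfrak p}=R_{\mathfrak p}$, and we put $a_1=\dots=a_r=1$. In the second case, (c) gives $a_1,\dots,a_r\in JR_{\mathfrak p}$ such that $h_1,\dots,h_m,a_1,\dots,a_r$ is regular. In both cases $a_1,\dots,a_r$ is regular on every $A_k$; in the second case this follows from (a).

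Now $s+m+r=s+n\ge n+2$, so Lemma 1 gives
$$Z^s(A_k)=B^s(A_k)\qquad(0\le k\le m).\tag{2}$$

For $1\le k\le m$, the exact sequence $0\to A_{k-1}\xrightarrow{h_k}A_{k-1}\to A_k\to0$ induces
$$0\longrightarrow Z^s(A_{k-1})\xrightarrow{\ h_k\ }Z^s(A_{k-1})\longrightarrow Z^s(A_k)\longrightarrow0.\tag{3}$$
This sequence is left exact because $Z^s$ is defined as a kernel. Its last map is onto by (2), since an element $\iota W$ is lifted by lifting $W$.

By (3), the sequence $h_1,\dots,h_m$ is regular on $Z^s(A_0)=B^s_{\mathfrak p}$, with quotient $Z^s(A_m)=Z^s(\mathcal O)_{\mathfrak p}$. Now apply (b). ∎

## 4. Proof of the theorem for $m<n$

**Reduced multivectors form a dg Lie subalgebra.** Identify $K\otimes_R\Lambda^s\operatorname{Der}R$ with the multivectors in $T^s$ that involve no $\partial/\partial\theta_j$. Such multivectors are closed under the Schouten bracket. Since $K$ is free over $R$, we have
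$$L^s:=K\otimes_RB^s=\iota\big(K\otimes_R\Lambda^{s+m}\operatorname{Der}R\big)\subseteq T^s.$$
The part of $L^s$ of degree $e$ is $K_{s-e}\otimes_R B^s$. Its elements of degree $2$ are exactly the multivectors of reduced form: for $\pi_s=\iota W$, take $\varpi_s=\pm W$.

If $P\in B^s$ and $\mu$ is a monomial in the $dx_i$ and $d\theta_j$, then $\delta(P(\mu))=0$ because $P(\mu)\in R$. Also $P(\delta\mu)=0$, because each term of $\delta\mu$ contains a factor $dh_j$. Thus $\delta P=0$, and the differential of $T^s$ restricts to $\delta\otimes1$ on $L^s$.

Next, $\iota_j=\pm[h_j,-]$, and this operator kills every $Q\in L^q$. For homogeneous $Q\in L^q$ and $W\in K\otimes_R\Lambda^{p+m}\operatorname{Der}R$, the Jacobi identity applied $m$ times therefore gives
$$[\iota W,Q]=\pm\,\iota[W,Q].\tag{4}$$
Hence $[L^p,L^q]\subseteq L^{p+q-1}$.

**The first term.** The bivector $\beta=\sum_{i<k}\{x_i,x_k\}\,\partial_i\wedge\partial_k$, with coefficients in $\mathcal O$, lies in $Z^2(\mathcal O)$. Indeed, $\iota_j\beta=\sum_k\{h_j,x_k\}\,\partial_k$, and $h_j=0$ in $\mathcal O$. By Proposition 2, $\beta$ lifts to some $\pi_2\in B^2$, and $\delta\pi_2=0$.

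The identity $\epsilon\,\pi_2(df,dg)=\{\epsilon f,\epsilon g\}$ holds for $f,g\in R$ by the Leibniz rule. Both sides vanish if $f$ or $g$ has positive degree.

**The recursion.** Let $s\ge3$, and suppose that $\pi_2,\dots,\pi_{s-1}$ have reduced form and satisfy their equations (MC). Then $c_s\in K_{s-3}\otimes_RB^s$ by (4). Moreover,
$$\epsilon\circ c_3=0\qquad\text{and}\qquad\delta c_s=0.\tag{5}$$

The first identity is the Jacobi identity in $\mathcal O$, since $c_3=\frac12[\pi_2,\pi_2]$ is, up to sign, the Jacobiator of $\pi_2$.

For the second, put $\pi=\pi_2+\dots+\pi_{s-1}$ and $F=\delta\pi+\frac12[\pi,\pi]$. Then $F$ is the sum of $c_s$ and terms of order greater than $s$. The dg Lie algebra axioms give the Bianchi identity $\delta F+[\pi,F]=0$. Bracketing with $\pi$ raises the order, so the component of order $s$ of this identity is $\delta c_s=0$.

By (5) and Proposition 2, there is $\pi_s\in K_{s-2}\otimes_RB^s$ with $\delta\pi_s=-c_s$. This completes the recursion.

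Finally, $B^s=0$ for $s>n-m$, and $K_{s-2}=0$ for $s>m+2$. This gives the stated vanishing. ∎

## 5. The case $m=n$, and arbitrary resolutions

When $m=n$, only the existence of a lift is asserted. For completeness we write out the obstruction argument of [F]. It applies to any Poisson algebra $\mathcal O$ and any resolution $\epsilon:K\to\mathcal O$ by a free graded-commutative algebra on generators of degree $\ge0$. It thus also proves [F, Théorème 2.4].

We construct the $\pi_s$ by induction on $s$. The proof of (5) did not use reduced form, so (5) remains available, and $c_2=0$. On a basis monomial $\mu$ of $\Omega^s(K)$, equation (MC$_s$) reads
$$\delta(\pi_s(\mu))=z(\mu),\qquad\text{where}\quad z(\mu)=\pi_s(\delta\mu)-c_s(\mu)\in K_{|\mu|-3}.$$
We solve it by induction on $|\mu|$.

If $|\mu|=2$, then $s=2$ and $\mu=du\,dv$ with $|u|=|v|=0$. Let $\pi_2(\mu)\in K_0$ be any lift of $\{\epsilon u,\epsilon v\}$. As in §4, this ensures that $\pi_2$ lifts the bracket.

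If $|\mu|\ge3$, then $\delta\mu$ is a $K$-linear combination of monomials of lower degree, on which the equation already holds. So $z(\mu)$ is defined, and
$$\delta z(\mu)=-c_s(\delta\mu)-\delta(c_s(\mu))=-(\delta c_s)(\mu)=0.$$
For $|\mu|>3$, this cycle has positive degree and is therefore a boundary. For $|\mu|=3$, it is a boundary provided that $\epsilon z(\mu)=0$. There are two cases.

- If $s=3$, all three generators in $\mu$ have degree $0$. Then $\delta\mu=0$ and $\epsilon z(\mu)=-\epsilon c_3(\mu)=0$.
- If $s=2$, then $\mu=du\,dv$ with $|u|=1$ and $|v|=0$. Then $\epsilon z(\mu)=-\{\epsilon\delta u,\epsilon v\}=0$.

Thus $\pi_s(\mu)$ can always be chosen, and the theorem is proved in all cases. ∎
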